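\documentclass[pra,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Closed-form quenching rates for ultracold dipolar molecules\\
shielded by a F{\"o}rster resonance in an electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-channel models of electric field shielding leave out nonadiabatic
transitions, which control the loss of strongly dipolar molecules. We restore
these transitions analytically. Slightly above the F{\"o}rster resonance, a
pair is lost by tunneling along a narrow valley at the magic angle and then
decaying sideways out of it. An asymptotic expansion gives this decay as an
explicit imaginary potential. The total quenching rate, prefactor included,
then follows from a one-channel wavefunction, with a relative error that
vanishes for strong shielding. The exponent that suppresses the loss grows only
as the power $1/10$ of the F{\"o}rster defect, and crosses over to the power
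$1/2$ when states with nonzero projections become important. When many partial
waves contribute, the whole rate coefficient is obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold polar molecules are usually lost when two of them meet at short
range. A static electric field can prevent this. It places two molecules in
their first excited rotational state just above a F{\"o}rster resonance with
another pair state, and the dipolar coupling makes them repel each
other~\cite{Avdeenkov,WangQ,Gonzalez}. This shielding was observed with
fermionic KRb~\cite{Matsuda,Li} and has now allowed the evaporation of bosonic
NaRb to degeneracy~\cite{Jung}. The residual loss, or quenching, sets the
lifetime of such gases.

Three kinds of description are available. The first is the coupled-channel
calculation, which gives all the rates
numerically~\cite{WangQ,Gonzalez,CaF,MH}. The second is the model of
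Lassabli{\`e}re and Qu{\'e}m{\'e}ner~\cite{LQ}. They kept the two resonant
states, followed one adiabatic surface and averaged it over the lowest partial
wave. Their model reproduces the reactive rate of KRb within about a factor of
two, but it contains no transition to the other surface. Their dipolar surface
also has no repulsion at the magic angle~\cite{MSH,WangBohn}. The third
description, due to Mukherjee, Santos and Hutson~\cite{MSH}, corrects the
surface by including the other rotational states perturbatively. It is
accurate, but it is a real potential and gives no nonadiabatic loss either.
For strongly dipolar molecules that loss is the dominant one, and its
magnitude is still taken from coupled channels~\cite{Xu,Jung}.

Here we derive the nonadiabatic loss from the Hamiltonian of Ref.~\cite{MSH},
with no truncation of the partial waves. The main result,
Eqs.~\eqref{Gamma}--\eqref{main}, gives the total quenching rate of bosons or
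fermions from a one-channel wavefunction. It leads to the explicit rates
\eqref{factor} and \eqref{closed} and to the scaling law \eqref{tenth}. We know
of no earlier formula for this loss. The method is a matched asymptotic (WKB)
expansion in one small parameter. The errors quoted are orders in that
expansion, not rigorous bounds, and no numerical scattering calculation is
reported.

Two ingredients are borrowed. Simon showed that zero-point motion closes a
narrowing valley~\cite{Simon}. The momentum-space treatment of a linear
crossing in one dimension is classical~\cite{BNO}, and the decay of its upper
levels has been studied for atom traps~\cite{Burrows,Duspayev}. What is new is
the solution of the three-dimensional collision in which these two effects
compete.

Section~\ref{sec:model} builds the model in four steps.
Section~\ref{sec:rates} gives the rate coefficients and compares them with
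earlier work, and Sec.~\ref{sec:conclusion} concludes. The integrals are
collected in two appendices.

\section{A one-channel model with losses}
\label{sec:model}

We denote by $|\tilde j,m_j\rangle$ the rotational states in the field. The
initial pair state is $|1\rangle=|\tilde1,0\rangle|\tilde1,0\rangle$. The
resonant state $|2\rangle$ is the symmetric combination of $|\tilde0,0\rangle$
and $|\tilde2,0\rangle$, and lies below $|1\rangle$ by the defect $\Delta>0$.
All energies are multiplied by $2\mu/\hbar^2$, with $\mu$ the reduced mass, so
that they are inverse squared lengths. The Hamiltonian is
\begin{equation}\label{H}
H=-\nabla^2+
\begin{pmatrix}av&gv\\ gv&bv-\Delta\end{pmatrix}+\frac{C(\theta)}{r^6},
\end{equation}
where $v=(1-3\cos^2\theta)/r^3$ and $\theta$ is measured from the field. In
terms of the dipole matrix elements $d_{jj'}$ of the dressed $m_j=0$ states,
\begin{equation}
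(a,g,b)=\frac{2\mu\,(d_{11}^2,\ \sqrt2\,d_{01}d_{12},\ d_{00}d_{22}+d_{02}^2)}
{4\pi\varepsilon_0\hbar^2}.
\end{equation}
The first matrix in Eq.~\eqref{H} is that of Ref.~\cite{LQ}. The real symmetric
matrix $C$ contains the electronic van der Waals term and the second-order
(Van Vleck) effect of the other rotational states, including those with
$m_j\ne0$~\cite{MSH}. We write $C_{ij}$ for its elements at the magic angle
$\theta_m=\arccos(1/\sqrt3)$. As usual, a pair that reaches short range is
absorbed~\cite{WangQ}.

For a rotor with dipole $d$ and rotational constant $B$, let
$R_3=2\mu d^2/(4\pi\varepsilon_0\hbar^2)$ and $E_3=R_3^{-2}$. At the resonance,
Tables I and II of Ref.~\cite{MSH} give
\begin{equation}\label{numbers}
\begin{split}
(a,g,b)&=(0.0213,\ 0.250,\ -0.094)\,R_3,\\
(C_{11},C_{22},C_{12})&=(0.427,\ 0.053,\ -0.119)\,R_3^2/B,
\end{split}
\end{equation}
without the electronic term. We assume $C_{11}\ge0$, which holds for strongly
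dipolar molecules.

\subsection{First step: The valley at the magic angle}

We leave $C$ aside for a moment. An adiabatic energy equals $-K$ when
$(K+av)(K-\Delta+bv)=g^2v^2$. Solving for $v$ gives
\begin{equation}\label{disp}
v=\frac{(a+b)K-a\Delta\pm G\sqrt{(K-D)(K-D-k^2)}}{2(g^2-ab)},
\end{equation}
where $G^2=4g^2+(a-b)^2$ and
\begin{equation}
\begin{split}
D&=\Delta\,\big[a^2+(g-\sqrt{g^2-ab}\,)^2\big]/G^2,\\
k^2&=4\Delta\,g\sqrt{g^2-ab}\,/G^2 .
\end{split}
\end{equation}
The upper surface thus has a minimum $-D$, and the lower surface a maximum
$-D-k^2$. For a rotor, $D=0.0018\,\Delta$ and $k^2=0.964\,\Delta$.

At small $r$ the minimum forms a valley along the cone $\theta=\theta_m$ and
along its mirror image. With $\vartheta=\theta-\theta_m$, we have exactly
\begin{equation}\label{u}
v=\frac{2\sqrt2\,u}{r^3},\qquad
u=\sin\vartheta\cos\vartheta-\frac{\sin^2\vartheta}{2\sqrt2}.
\end{equation}
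We define a length $L$ and a dimensionless function $\xi$ by
\begin{equation}
L^2=\frac{4\sqrt2\,(g^2-ab)}{Gk},\qquad \xi(r)=\frac{k^2r^4}{L^2}.
\end{equation}
By Eq.~\eqref{disp}, the upper surface is $-D+L^4x^2/r^8$ at a small transverse
distance $x$ from the floor of the valley. The zero-point energy across the
valley is therefore
\begin{equation}
\omega(r)=L^2/r^4=k^2/\xi .
\end{equation}
This is a barrier, even though the floor itself is flat. At collision energy
$E$ and orbital projection $m$, and with $C$ restored, the wavefunction decays
inward at the rate $\kappa$ given to leading order by
\begin{equation}\label{kappa}
\kappa^2(r)=\frac{L^2}{r^4}+\frac{C_{11}}{r^6}+\frac{3m^2}{2r^2}-E-D .
\end{equation}

The next step shows that the pair leaks out of the valley at a rate
proportional to $e^{-2\xi/3}$. The product of this rate and the density is
largest at the distance $r_0$ where
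\begin{equation}\label{saddle}
\kappa(r_0)=\frac{4\xi_0}{3r_0},\qquad \xi_0\equiv\xi(r_0).
\end{equation}
The solution is unique, because the left side decreases with $r_0$ and the
right side increases.

Our small parameter is $\epsilon=\xi_0^{-1/2}$. We count the other quantities
at $r_0$ as follows.
\begin{itemize}
\item[(i)] $\kappa^2$ is of the order of $\omega=\epsilon^2k^2$. Each term of
Eq.~\eqref{kappa}, as well as $C_{22}/r^6$, is at most of that order.
\item[(ii)] The ratios $a/g$, $b/g$ and $C_{12}/(r^6\omega)$ are at most of
order $\epsilon$.
\end{itemize}
Angular derivatives of the elements of $C$ are counted like the elements
themselves. Condition (ii) reflects the small ratios in Eq.~\eqref{numbers}.
Equation~\eqref{saddle} then implies $kr_0\sim\epsilon^{-3}$, and the
transverse ground state has an angular width of order $\epsilon^2$.

\subsection{Second step: Decay across the valley}

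At leading order we freeze $r$, linearize $v$, and keep $a$ and $b$ only
through $k$, $L$ and $D$. Measured from the floor, the transverse Hamiltonian
is
\begin{equation}
H_\perp=p^2+\begin{pmatrix}0&Fx\\ Fx&-k^2\end{pmatrix},
\qquad F=\frac{k^3}{\xi}.
\end{equation}
In momentum space $x=i\partial_p$. We set $p=ks$, call the eigenvalue $wk^2$
and write the two components as $(f,ih)$. Then
\begin{equation}\label{system}
\partial_sh=\xi\,(s^2-w)f,\qquad \partial_sf=\xi\,(1+w-s^2)h .
\end{equation}

Near $s=0$ we put $t=s\sqrt\xi$ and eliminate $h$. Through order $1/\xi$,
\begin{equation}
-f''+t^2f+\xi^{-1}\big[(\xi w-t^2)f'\big]'=\xi w f .
\end{equation}
The lowest solution is $f=Ne^{-t^2/2}$ with $\xi w=1$. Normalization in $p$
gives $N^2=\sqrt{\xi/\pi}/k$. The last term on the left shifts $\xi w$ by
$\langle t^4-t^2\rangle/\xi=1/(4\xi)$, so that
\begin{equation}\label{level}
wk^2=\omega\,\big[1+1/(4\xi)+O(\xi^{-2})\big].
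\end{equation}

For $w<s^2<1+w$ the motion is forbidden. The WKB solution of
Eq.~\eqref{system} that decreases with $s>0$ is
\begin{equation}\label{wkb}
\begin{split}
f&\propto\Big(\frac{1+w-s^2}{s^2-w}\Big)^{1/4}e^{-\Phi},\\
\Phi&=\xi\int^s\!\sqrt{(s^2-w)(1+w-s^2)}\;ds .
\end{split}
\end{equation}
Let $c=\sqrt{1-s^2}$. To first order in $w$ the integrand is
\begin{equation}\label{expand}
sc+w\,\frac{1-2c^2}{2sc}.
\end{equation}
With $\xi w=1$, we find up to a constant
$\Phi=\xi(1-c^3)/3-c+\frac12\ln[(1+c)/s]$. Matching to the Gaussian at small
$s$ gives
\begin{equation}\label{f}
f=N\sqrt{\frac{2c}{1+c}}\;e^{\,c-1-\xi(1-c^3)/3},\qquad h=-\frac sc\,f .
\end{equation}

The point $s^2=1+w$ is a simple turning point. Beyond it the pair moves on the
lower surface, away from the valley. It then either escapes or is absorbed at
short range, so we impose an outgoing wave. The usual connection
formula~\cite{LL} preserves the modulus of the WKB coefficient. The current in
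$p$ has modulus $2F|\mathrm{Im}(f^*h)|$, and $f$ and $h$ are in quadrature in
the outgoing wave. The outgoing current is therefore the limit of $2F|fh|$ as
$c\to0$ in Eq.~\eqref{f}, namely $4FN^2e^{-2-2\xi/3}$. Adding the equal current
at negative $p$, we obtain the width
\begin{equation}\label{Gamma0}
\Gamma_0(r)=\frac{8}{e^2\sqrt\pi}\,\frac{k^2}{\sqrt\xi}\;e^{-2\xi/3}.
\end{equation}

\subsection{Third step: Radial motion and shape of the valley}

The exponent in Eq.~\eqref{Gamma0} is of order $\epsilon^{-2}$. Any correction
to it of relative order $\epsilon^2$ therefore changes the rate by a finite
factor. There are three such corrections. The radial kinetic energy varies
while the pair tunnels in $p$. The coupling is not linear over the complex
angles, of order $\epsilon$, that the pair explores. Finally,
$(C_{11}-C_{22})/r^6$ changes the local defect.

The loss comes from a shell of relative thickness $\epsilon$ around $r_0$, so
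these corrections are needed only at $r_0$. They are evaluated in
Appendix~\ref{app:Z}, with the result
\begin{equation}\label{Gamma}
\Gamma(r)=Z\,\Gamma_0(r),
\end{equation}
\begin{equation}\label{Z}
\ln Z=\frac{601}{945}\frac{\xi_0^3}{(kr_0)^2}
+\frac{3a-2b}{15\sqrt2\,g}\frac{\xi_0^2}{kr_0}
-\frac{C_{11}-C_{22}}{L^2r_0^2}.
\end{equation}

\subsection{Fourth step: Reduction to one channel}

It remains to find the population of the valley. Let $E_+(r,\theta)$ be the
upper eigenvalue of the full potential matrix in Eq.~\eqref{H}, with
eigenvector $\cos\alpha\,|1\rangle+\sin\alpha\,|2\rangle$. Consider the
one-channel equation
\begin{equation}\label{one}
\big[-\nabla^2+E_++|\nabla\alpha|^2\big]\psi=E\psi ,
\end{equation}
which includes the diagonal Born--Huang term.

In the problem of the second step, $E_+=F^2x^2/k^2-F^4x^4/k^6+\dots$ and
$\alpha\simeq Fx/k^2$. The quartic term shifts the lowest level by
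$-3\omega/(4\xi)$, and $|\nabla\alpha|^2$ shifts it by $\omega/\xi$. The sum
agrees with Eq.~\eqref{level}. Other corrections to the shape of the surface
are contained in $E_+$. The first term missing from Eq.~\eqref{one} is the
second-order derivative coupling, of size
$(p\,\partial_x\alpha)^2/k^2\sim\omega/\xi^2$. The radial action is of order
$\xi_0$, so $\psi$ gives the density near $r_0$ with a relative error of order
$1/\xi_0$.

We normalize $\psi$ to the incident wave
$(e^{i\bm k_c\cdot\bm r}\pm e^{-i\bm k_c\cdot\bm r})/\sqrt2$, with $k_c^2=E$
and the upper sign for bosons. The quenching rate coefficient, defined by
$\dot n=-\beta_{qu}n^2$ for a gas of density $n$, is then
\begin{equation}\label{main}
\beta_{qu}=\frac{\hbar}{2\mu}\int_{r_0/2<r<2r_0}\!\!\Gamma\,|\psi|^2\,d^3r\;
\big[1+O(\xi_0^{-1})\big].
\end{equation}
Each $m$ component is taken with its own $r_0$. Equivalently, one adds
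$-i\Gamma/2$ to the potential of Eq.~\eqref{one} in this shell.
Equation~\eqref{main} counts inelastic and short-range losses together.

There is no correction of order $\epsilon$, for the following reason. Write
$\vartheta=\epsilon X$, scale the parameters according to (i) and (ii), and
hold the semiclassical parameter $1/\xi_0$ fixed. The Hamiltonian is invariant
under $\epsilon\to-\epsilon$ combined with $X\to-X$ and
$|2\rangle\to-|2\rangle$. This operation exchanges the two outgoing currents,
so their sum is even in $\epsilon$.

The other routes to loss are exponentially weaker.
\begin{itemize}
\item Tunneling further in, to $r_0/2$, costs an additional exponent
$2\int_{r_0/2}^{r_0}\kappa\,dr\ge r_0\kappa(r_0)=4\xi_0/3$. This is at least
twice the cost of decaying at $r_0$. The inner boundary condition on $\psi$ is
therefore irrelevant.
\item Excited transverse levels have $\omega$ replaced by
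$3\omega,5\omega,\dots$, which raises the radial action by an amount of order
$\xi_0$. By Eq.~\eqref{expand}, their widths gain only powers of $\xi_0$.
\item Away from the cone, the two surfaces meet at complex distances of order
$(g/k^2)^{1/3}$. Rescaling by this length shows that the actions of transitions
there~\cite{Dykhne} are of order $(gk)^{1/3}\sim\xi_0^{5/3}$. They are larger
still for channels with larger defects.
\end{itemize}

The error in Eq.~\eqref{main} refers to the Hamiltonian \eqref{H}. For a rotor,
condition (i) implies $\Delta/B=O(\epsilon^4)$. The third-order Van Vleck terms
are then smaller than $C/r_0^6$ by $g/(Br_0^3)=O(\epsilon^3)$, and change the
rate by a relative amount of order $\epsilon$ at most.

\section{Rate coefficients}
\label{sec:rates}

At low energy the integral in Eq.~\eqref{main} can be done explicitly. We
define
\begin{equation}
y^4=L^2(E+D),\quad z=\frac{C_{11}}{L^2r_0^2},\quad
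z'=\frac{C_{11}-C_{22}}{L^2r_0^2},
\end{equation}
and assume $y^3\ll\xi_0^2$. Then $E+D$ and the centrifugal term are negligible
near $r_0$, and Eq.~\eqref{saddle} becomes
\begin{equation}\label{xi0}
\xi_0^{5/2}=\frac{9}{16}\,kL\,(1+z),\qquad z=\frac{C_{11}k}{L^3\sqrt{\xi_0}} .
\end{equation}
Laplace's method (Appendix~\ref{app:radial}) gives
\begin{equation}\label{factor}
\beta_{qu}\simeq\frac{\hbar}{2\mu}\,{\cal A}\,{\cal T},\qquad
{\cal T}=\frac{16\,\xi_0\,Z\,e^{-2-I}}{\sqrt{3(1+z)(5+6z)}}\;e^{-S},
\end{equation}
where
\begin{align}
S&=\xi_0\left[2+\frac43\,
\frac{\operatorname{arsinh}\sqrt z}{\sqrt{z(1+z)}}\right],\label{S}\\
I&=\frac{1}{3\sqrt{1+z}}\int_0^1\frac{t^4(1-2z't^2)}{\sqrt{1+zt^2}}\,dt .
\label{I}
\end{align}
The length ${\cal A}$ measures how strongly the incident wave feeds the valley.
It is set at $r\gg r_0$, where the surface reduces to $av+L^4v^2/8$. After
averaging over incident directions, ${\cal A}/L$ depends only on $a/L$, on
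$L^2E$ and on the statistics. It carries the threshold laws and the resonances
of the long-range well. All of the nonadiabatic dynamics is in ${\cal T}$.

Close to the resonance $z\ll1$, and Eqs.~\eqref{xi0} and \eqref{S} give
\begin{equation}\label{tenth}
S=\frac{10}{3}\Big(\frac{9kL}{16}\Big)^{2/5}
\simeq2.46\,\Big(\frac{\Delta}{E_3}\Big)^{1/10}.
\end{equation}
The numerical coefficient uses Eq.~\eqref{numbers} and is the same for all
rotors. A shield without a valley would have an exponent of order
$(gk)^{1/3}\propto\Delta^{1/6}$, so the magic angle changes the scaling law of
the loss. As $z$ grows, the repulsion due to the $m_j\neq0$ states fills the
valley, and Eq.~\eqref{S} tends to
\begin{equation}
S=\Big(\frac{9\,C_{11}k^2}{2L^2}\Big)^{1/3}\propto\Delta^{1/2}.
\end{equation}
For a rotor $D/\Delta$ is fixed, so that at small $z$ the condition
$y^3\ll\xi_0^2$ fails beyond $\xi_0\approx10$. Equation~\eqref{tenth} is thus
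an intermediate regime for real molecules. Equation~\eqref{main} does not need
this condition.

When many partial waves contribute, that is for $y\gg1$ and $E\gg D$, the
length ${\cal A}$ can also be found. A wave leaving the valley then moves
classically in a repulsive potential and is not reflected. By time reversal and
unitarity, the incident channels together feed each valley mode with unit flux.
Exchange symmetry leaves one combination of the two cones for each $m$. Its
loss probability is (Appendix~\ref{app:radial})
\begin{equation}\label{Pm}
P_m=\frac{\cal T}{2}\exp\Big(2qy-\frac{3\pi m^2}{4qy}\Big),
\end{equation}
with $q=2\int_0^1t^2(1-t^4)^{-1/2}dt=1.198$. For identical molecules
$\beta_{qu}=(2\pi\hbar/\mu k_c)\sum_mP_m$. Replacing the sum by an integral,
we get
\begin{equation}\label{closed}
\beta_{qu}\simeq\frac{\pi\hbar}{\mu k_c}\sqrt{\frac{4qy}{3}}\;e^{2qy}\;{\cal T},
\end{equation}
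for both bosons and fermions. No differential equation is left to solve.

As an illustration we take NaRb at a defect of 17~MHz, the working point of
Ref.~\cite{Jung}. We use $B=2.09$~GHz, with $B/E_3=6.4\times10^9$ and
$R_3=3.2\times10^5\,a_0$ from Ref.~\cite{MH}. The formulas give $kL=71$,
$\xi_0=4.7$, $z=0.22$ and $r_0=560\,a_0$. Then $S=15.0$, $Z=1.4$, $I=0.04$ and
${\cal T}\simeq9\times10^{-7}$. Equation~\eqref{tenth} alone gives $S=14.6$, so
this experiment lies near the small-$z$ regime.

At a collision energy of 500~nK, $y=1.9$ and Eq.~\eqref{closed} gives
$5\times10^{-14}$~cm$^3$/s. The value measured at 400--600~nK is
$1.6(3)\times10^{-13}$~cm$^3$/s, against $3.8(5)\times10^{-10}$~cm$^3$/s
without shielding~\cite{Jung}. The formula is thus low by about a factor of
three, with no fitted parameter. This checks only the order of magnitude, since
$y$ is not large and $E<D$. A quantitative test requires Eq.~\eqref{main} with
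the solution of Eq.~\eqref{one}.

Finally, Ref.~\cite{LQ} proposed its model as a lower limit on the ratio of
elastic to quenching rates, on the basis of KRb. This does not extend to
strongly dipolar molecules. In that model, the only loss is tunneling through
the averaged surface. For the $s$ wave, this surface is at least
\begin{equation}
\frac{4g}{3\sqrt3\,r^3}-\frac{C_6^{el}}{r^6}-\frac\Delta2 ,
\end{equation}
where $C_6^{el}$ is the electronic van der Waals coefficient. The tunneling
exponent diverges as $g^{2/3}(C_6^{el})^{-1/6}$ when $C_6^{el}\to0$, whereas $S$
stays finite. For NaRb, with $C_6^{el}=1.8\times10^{-13}R_3^4$~\cite{MH}, it is
of order 100, to be compared with $S=15$. KRb lies outside our regime, because
its electronic attraction makes $C_{11}$ negative.

\section{Conclusion}
\label{sec:conclusion}

We have extended the one-channel description of F{\"o}rster shielding to the
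nonadiabatic loss. This loss takes place on two rings at the magic angle, whose
distance from the origin balances tunneling along the valley against decay out
of it. It is described by the explicit width \eqref{Gamma}, does not depend on
the details of the short-range barrier, and falls as a stretched exponential of
the defect.

The expansion does not apply right at the resonance, where $\xi_0$ is not
large, and it loses accuracy at large defects, where $z\gg1$. It also does not
separate inelastic from reactive products. Its accuracy at moderate $\xi_0$
remains to be tested against coupled channels. With a normalized bound state in
place of $\psi$, the integral in Eq.~\eqref{main} gives the decay rate of a
long-range tetramer. Since the width is local, it may also be useful for
estimating losses from the pair correlations of dense molecular droplets.

\appendix

\section{The factor $Z$}
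\label{app:Z}

We write the two-component wavefunction as
$e^{im\phi}\chi/(r\sqrt{2\pi\sin\theta})$. The kinetic operator acting on
$\chi$ is
\begin{equation}
-\partial_r^2-\frac{\partial_\vartheta^2}{r^2}
+\frac1{r^2}\Big(\frac{m^2-1/4}{\sin^2\theta}-\frac14\Big).
\end{equation}
On the cone, the last term is the centrifugal term of Eq.~\eqref{kappa}, up to
a negligible $O(\epsilon^6k^2)$. Only $|\vartheta|\lesssim\epsilon$ matters, so
we can Fourier transform in $\vartheta$. We call the conjugate variable $l$ and
set $s=l/(kr)$. By Eq.~\eqref{f}, the transform is proportional to
$e^{-\Sigma}$ at leading order, with
\begin{equation}
\Sigma(r,l)=-\int^r\kappa\,dr+\frac{\xi(r)}3\,(1-c^3).
\end{equation}
Each correction below is of order one in $\Sigma$, so they add. We need their
values $\delta\Sigma$ at $s=1$, and $\ln Z=-2\,\mathrm{Re}\,\delta\Sigma$.

\emph{Radial motion.} At fixed $l$ we have $\partial_rc=s^2/(cr)$. Hence
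\begin{equation}
Q\equiv\partial_r\Sigma=-\kappa+\frac\xi r\Big(\frac43-c-\frac{c^3}3\Big).
\end{equation}
At $r_0$ this is $Q=-\kappa(3c+c^3)/4$. The operator $-\partial_r^2$ acts as
$-Q^2$, which is of order $\epsilon^2k^2$. The term $\partial_rQ$ is smaller by
$\epsilon^2$. The second step used the value $-\kappa^2$, which is correct only
at $l=0$. We must therefore shift $w$ in Eq.~\eqref{system} by
\begin{equation}
\delta w=\frac{Q^2-\kappa^2}{k^2}
=-\frac{\kappa^2}{16k^2}(1-c^2)(16+7c^2+c^4).
\end{equation}
Using Eq.~\eqref{expand}, $ds/(sc)=-dc/(1-c^2)$ and Eq.~\eqref{saddle}, we find
\begin{align}
-2\,\delta\Sigma&=\frac{\xi_0\kappa^2}{16k^2}
\int_0^1(1-2c^2)(16+7c^2+c^4)\,dc\nonumber\\
&=\frac{502}{945}\,\frac{\xi_0^3}{(kr_0)^2}.\label{c1}
\end{align}

\emph{Nonlinear coupling.} The real part of the transverse action is
$\int|\mathrm{Im}\,\vartheta|\,dl$, where $\vartheta(l)$ solves
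Eq.~\eqref{disp} with $K=D+k^2s^2$. In terms of $u$,
\begin{equation}
|\mathrm{Im}\,u|=\frac{\xi}{kr}\,sc,\qquad
\mathrm{Re}\,u\simeq\frac{\xi}{kr}\,\frac{bs^2-ac^2}{2g}.
\end{equation}
These are of order $\epsilon$ and $\epsilon^2$. The first is exact in $a$ and
$b$. Inverting Eq.~\eqref{u} gives
$\vartheta=u+u^2/(2\sqrt2)+\frac{11}{12}u^3+\dots$, so that
\begin{equation}
\mathrm{Im}\,\vartheta=\mathrm{Im}\,u\,
\Big[1+\frac{\mathrm{Re}\,u}{\sqrt2}-\frac{11}{12}(\mathrm{Im}\,u)^2
+O(\epsilon^4)\Big].
\end{equation}
The integrals of $s^3c^3$, $s^3c$ and $sc^3$ over $0<s<1$ are $2/35$, $2/15$
and $1/5$. With $dl=kr\,ds$ we obtain
\begin{equation}\label{c2}
-2\,\delta\Sigma=\frac{99}{945}\,\frac{\xi_0^3}{(kr_0)^2}
+\frac{3a-2b}{15\sqrt2\,g}\,\frac{\xi_0^2}{kr_0}.
\end{equation}
The real part of $\vartheta$ adds a phase of order $\epsilon^{-1}$. Its radial
derivative changes $\mathrm{Re}\,Q^2$ only by $O(\epsilon^4k^2)$.

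\emph{Local defect.} The diagonal of $C$ replaces $k^2$ by $k^2(1+\nu)$, with
$\nu=(C_{11}-C_{22})/(k^2r^6)$. At fixed $F$, the exponent $2k^3/(3F)$
increases by $\xi\nu$. Hence
\begin{equation}\label{c3}
-2\,\delta\Sigma=-(C_{11}-C_{22})/(L^2r_0^2).
\end{equation}
The element $C_{12}$ shifts $\mathrm{Re}\,u$ only by $O(\epsilon^4)$. The sum of
Eqs.~\eqref{c1}, \eqref{c2} and \eqref{c3} is Eq.~\eqref{Z}.

\emph{Check.} The split between the first two corrections depends on the
coordinates, but their sum must not. Take Cartesian coordinates, $\rho$ along
the cone and $x$ across it, so that
$v=(2\sqrt2\,x\rho-x^2)/(\rho^2+x^2)^{5/2}$. The cubic coefficient $11/12$
becomes $11/4$, and $99/945$ becomes $297/945$. The derivative is now taken at
fixed $p$, which gives $Q=-\kappa c^3$. Then $502/945$ becomes
\begin{equation}
\frac{16}9\int_0^1(1-2c^2)(1+c^2+c^4)\,dc=\frac{304}{945}.
\end{equation}
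The total is again $601/945$.

\section{Radial integrals}
\label{app:radial}

Let $t=r_0/r$. For $y^3\ll\xi_0^2$ we have $\kappa=(L/r^2)\sqrt{1+zt^2}$ near
$r_0$. The part of the action that depends on both $C_{11}$ and $E+D$ is of
order $zy^3/\xi_0^2$ and is dropped. Equation~\eqref{level} and the local
defect correct $\kappa^2$ by $\delta\omega=(\omega/4\xi)(1-2z't^2)$. The radial
WKB density is then
\begin{equation}
r^2\!\int|\psi|^2d\Omega=\frac{\cal A}{\kappa}
\exp\Big[-\int_r^\infty\Big(2\kappa+\frac{\delta\omega}{\kappa}\Big)dr\Big],
\end{equation}
which defines ${\cal A}$.

Equation~\eqref{saddle} reads $L/r_0=4\xi_0/(3\sqrt{1+z})$. The leading
exponent at $r_0$ is
\begin{equation}
\frac{2L}{r_0}\int_0^1\sqrt{1+zt^2}\,dt+\frac{2\xi_0}3=S,
\end{equation}
and $\int_{r_0}^\infty(\delta\omega/\kappa)\,dr=I$. The second derivative of
the leading exponent with respect to $r$ is
\begin{equation}
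S''=-2\kappa'+\frac{8\xi_0}{r_0^2}
=\frac{8\xi_0}{3r_0^2}\,\frac{5+6z}{1+z}.
\end{equation}
Laplace's method gives ${\cal T}=(\Gamma/\kappa)\sqrt{2\pi/S''}\,
e^{2\xi_0/3-S-I}$, evaluated at $r_0$. Inserting $k^2=\xi_0\kappa^2/(1+z)$
yields Eq.~\eqref{factor}.

For $y\gg1$, a valley mode turns back at $r_t=L/y$. With unit incident flux,
its density inside the barrier is
$(2\kappa)^{-1}\exp(-2\int_r^{r_t}\kappa\,dr)$. In this outer region
$\kappa^2=L^2/r^4-L^2/r_t^4+3m^2/(2r^2)$. We expand to first order in $m^2$ and
integrate the leading term by parts. For $r\ll r_t$,
\begin{equation}
2\int_r^{r_t}\kappa\,dr\simeq\frac{2L}r-2qy
+\frac{3m^2}{2y}\int_0^1\frac{dt}{\sqrt{1-t^4}}.
\end{equation}
The last integral equals $\pi/(2q)$, which gives Eq.~\eqref{Pm}. The relevant
values are $m^2\sim y$, so the next term, of order $m^4/y^3$, is negligible.

\end{document}
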